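# An elementary proof that almost all alternating groups are invariably generated by two elements of prime order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, unconditional proof that $A_n$ is invariably generated by two elements of prime order for a set of $n$ of density one. The proof uses Sylow's theorems, Chebyshev's estimates and Plancherel's identity. It needs no theorem on primes in short intervals, no information on zeros of the zeta function, and no classification of primitive or simple groups.

## 1. Introduction

Call $n$ *good* if $A_n$ has conjugacy classes $\mathcal C,\mathcal D$, both consisting of elements of prime order, such that $\langle x,y\rangle=A_n$ for all $x\in\mathcal C$ and $y\in\mathcal D$. This is Condition (5) of Shareshian and Woodroofe [SW].

**Theorem 1.** *The good integers have asymptotic density $1$.*

By the implications in [SW, (1.1)], their Conditions (1)–(4) then also hold for almost all $n$. In particular, for almost all $n$ there are two primes such that every $\binom nj$ with $0<j<n$ is divisible by one of them.

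### Previous results

Dolfi, Guralnick, Herzog and Praeger [DGHP] suggested that Theorem 1 should hold.

Shareshian and Woodroofe [SW, Theorem 1.5] proved that the good integers have lower density at least $1-\rho(20)>1-10^{-28}$, where $\rho$ is Dickman's function. They also proved that the density is $1$ under the Riemann hypothesis or Cramér's conjecture. Their deduction is short, but the unconditional part rests on Jia's long and difficult proof [J] that almost all intervals $[n,n+n^{1/20+\varepsilon}]$ contain a prime. Improvements of Jia's exponent, such as [Li], change only the constant.

Teräväinen [T] proved Theorem 1 unconditionally, with $O\big(X\exp(-c\sqrt{\log X\log\log X})\big)$ exceptions up to $X$. He uses the Vinogradov–Korobov zero-free region, a zero-density estimate and the Matomäki–Radziwiłł method. Following Guralnick, Shareshian and Woodroofe [GSW], he also uses a theorem of Liebeck and Saxl [LS] that depends on the classification of finite simple groups.

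### What is new

The contribution of this paper is an elementary proof of Theorem 1, and hence of both parts of [SW, Theorem 1.5] with no hypothesis. Even the prime number theorem is not needed. We do not recover Teräväinen's rate of convergence.

As in [GSW] and [T], we write $n=kr+s$ with $r$ prime and $k,s$ small, and use a product of $k$ disjoint $r$-cycles. Two observations remove the deep inputs.

1. If $s$ has a prime factor $\ell>k$ that does not divide $r-1$, a Sylow argument produces an element moving at most $s$ points, and hence a $3$-cycle. Most $s$ in our range have such a factor. This replaces the classification.
2. The cofactor $k$ need not be prime, as it is in [T]. If it runs through an arithmetic progression, then the only cancellation needed is in $\sum_k k^{it}$, and Cauchy–Schwarz supplies it. This replaces the analytic theory of primes.

An independent appendix gives a short proof of the equivalence [SW, Theorem 1.3].

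### Tools and credits

Besides Sylow's theorems and Plancherel's identity, we use the following elementary estimates of Chebyshev type (see [HW, Ch. XXII] and [MV, §2.2]). For $w\ge2$, with $q$ running over primes,
$$
\prod_{q\le w}q\le4^w,\qquad \sum_{w<q\le2w}1\gg\frac{w}{\log w},\qquad \sum_{q\le w}\frac{\log q}{q-1}\ll\log w. \tag{1}
$$
We also use two standard exercises on permutations (see [DM]).

* If the supports of two permutations meet in exactly one point, their commutator is a $3$-cycle.
* A transitive subgroup of $S_n$ generated by $3$-cycles is $A_n$.

The individual techniques are classical. Section 2 combines the Jordan–Witt argument on Sylow normalisers, orbital graphs, Bochert's commutator trick, and the averaging proof of Neumann's separation lemma. Its first step streamlines a computation in [T]. More general classification-free results on elements of prime order are due to Jordan, Manning and Praeger (see [W, §13] and [P]), but we do not use them. Section 3 uses Weyl–van der Corput differencing and the usual mean-square approach to almost all short intervals (see [H, Ch. 9]). The progression in Section 4 is chosen by the familiar "$W$-trick".

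## 2. A criterion for generation

**Proposition 2.** *Let $n=kr+s$, where $k,s$ are coprime positive integers and $r>s^2$ is prime. Suppose that*

* *$n$ has a prime factor $p>ks$, and*
* *$s$ has a prime factor $\ell>k$ with $\ell\nmid r-1$.*

*Then $n$ is good.*

*Proof.* We have $k<\ell\le s<r$. Hence $p$ and $r$ are odd, $n<r^2$, and $n$ is coprime to both $k$ and $s$.

Let $x$ be any product of $n/p$ disjoint $p$-cycles, and let $y$ be any product of $k$ disjoint $r$-cycles. Both lie in $A_n$. Since conjugation preserves cycle type, it suffices to show that $G=\langle x,y\rangle$ is $A_n$. Let $F$ be the set of $s$ fixed points of $y$.

**Step 1: $G$ is transitive.** The size $m$ of an orbit is divisible by $p$. It also has the form $m=ar+b$ with $0\le a\le k$ and $0\le b\le s$. Thus
$$km-an=kb-as$$
is a multiple of $p$ of absolute value at most $ks<p$, so it is zero. Hence $n\mid km$, and therefore $m=n$.

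**Step 2: some $z\ne1$ in $G$ has support inside $F$.** Let $P$ be a Sylow $r$-subgroup of $G$ containing $y$. Its orbits have size $1$ or $r$, because $n<r^2$. Since $s<r$, they are exactly the orbits of $y$.

The normaliser $N=N_G(P)$ therefore preserves $F$, and we claim that it is transitive on $F$. Given $\alpha,\beta\in F$, choose $g\in G$ with $\alpha^g=\beta$. Both $P$ and $P^g$ are Sylow subgroups of the stabiliser $G_\beta$, so $P^{gh}=P$ for some $h\in G_\beta$. Then $gh\in N$ sends $\alpha$ to $\beta$.

Thus $s$ divides $|N|$, and $N$ has an element $z$ of order $\ell$. It permutes the $k<\ell$ nontrivial orbits of $P$, so it preserves each of them. On each it normalises a cyclic group of order $r$. The normaliser of such a group in $S_r$ has order $r(r-1)$, which is prime to $\ell$. So $z$ fixes every point outside $F$.

**Step 3: every orbit of $G_\alpha$ other than $\{\alpha\}$ has size at least $r$.** Suppose that $\beta\ne\alpha$ lies in a smaller orbit. Consider the digraph with arcs $(\alpha^g,\beta^g)$ for $g\in G$. By transitivity, all its in-degrees and out-degrees have one common value, which is less than $r$.

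The element $y$ permutes the out-neighbours of any point of $F$, and so fixes them. Thus no arc leaves $F$. Since in-degrees equal out-degrees, no arc enters $F$ either. Hence $F$ is a union of connected components. All components have the same size, which exceeds $1$ and divides both $s$ and $n$. This contradicts $\gcd(s,n)=1$.

**Step 4: $G$ contains a $3$-cycle.** Write the support of $z$ as $\{\alpha\}\cup\Delta$ with $\alpha\notin\Delta$. By Step 3, a uniformly random $g\in G_\alpha$ sends a given point of $\Delta$ to a given point of $\Delta$ with probability at most $1/r$. The expected size of $\Delta\cap\Delta^g$ is therefore at most $|\Delta|^2/r<1$. For some $g$, the supports of $z$ and $z^g$ thus meet only in $\alpha$, and $[z,z^g]$ is a $3$-cycle.

**Step 5: $G=A_n$.** The $3$-cycles in $G$ generate a nontrivial normal subgroup $T$, whose orbits $G$ permutes transitively. The $T$-orbit of $\alpha$ is $G_\alpha$-invariant and is not $\{\alpha\}$, so it has more than $r$ points by Step 3. Hence $T$ has at most $k$ orbits. As $p,r>k$, both $x$ and $y$ preserve each of them. By Step 1, $T$ is transitive, so $T=A_n$. ∎

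## 3. Prime values of $\lfloor m/k\rfloor$

In this section $J$ is a large integer, $W$ is a positive integer, and $k(v)=Wv+1$. For real $t$, put
$$
E(t)=\sum_{J<j\le3J}k(j)^{it}-\int_J^{3J}k(v)^{it}\,dv .
$$
We first prove a weak form of a classical estimate.

**Lemma 3.** *Fix an integer $D\ge1$ and put $\delta=1/(2^{D+2}D)$. Then $E(t)\ll_D J^{1-\delta}$ for $|t|\le J^D$, uniformly in $W$.*

*Proof.* Implied constants may depend on $D$. Let $\psi$ be a smooth real function with $\psi'$ monotone on an interval $I\subseteq[J,3J]$, where $I=(c,d]$ has integer endpoints. The mean value theorem and integration by parts give, respectively,
$$
\sum_{j\in I}e^{i\psi(j)}-\int_Ie^{i\psi(v)}dv\ll J\sup_I|\psi'|,
\qquad
\int_Ie^{i\psi(v)}dv\ll\frac1{\inf_I|\psi'|}. \tag{2}
$$

Put $\phi(v)=t\log k(v)$, so that $|\phi'|\asymp|t|/J$. If $|t|\le J^{1/2}$, the first bound in (2) proves the lemma. So suppose $|t|>J^{1/2}$. By the second bound, the integral in $E(t)$ is $O(J^{1/2})$, and it remains to estimate the sum. Set
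$$
M=\lfloor J^{1/(4D)}\rfloor,\qquad L=\lfloor J^{1+1/(4D)}|t|^{-1/D}\rfloor .
$$
Then $L\ge1$, $ML\le J$ and $|t|L^D\asymp J^{D+1/4}$.

For a sequence $b$ supported in $(J,3J]$ with $|b|\le1$, write
$$\sigma(b)=\frac1J\Big|\sum_jb(j)\Big|,\qquad \partial_hb(j)=b(j+h)\overline{b(j)}.$$
Apply Cauchy–Schwarz to the outer sum in
$$M\sum_jb(j)=\sum_{0<j\le3J}\ \sum_{\mu=1}^Mb(j+\mu L).$$
Expanding the square and separating the diagonal terms gives
$$
\sigma(b)^2\le\frac6M+3\max_{1\le\mu\le M}\sigma(\partial_{\mu L}b).
$$
Take $b(j)=e^{i\phi(j)}$ on $(J,3J]$ and apply this inequality $D$ times. We obtain integers $h_1,\dots,h_D\in[L,ML]$ with
$$
\sigma(b)^{2^D}\ll M^{-1}+\sigma(\partial_{h_D}\cdots\partial_{h_1}b). \tag{3}
$$

The last sequence vanishes outside the possibly empty interval $I=(J,\,3J-h_1-\dots-h_D]$. On $I$ it equals $e^{i\psi(j)}$, where $\psi$ is the corresponding iterated difference of $\phi$. Thus
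$$
\psi'(v)=\int_0^{h_1}\!\!\cdots\int_0^{h_D}\phi^{(D+1)}(v+u_1+\dots+u_D)\,du_D\cdots du_1 .
$$
Since $\phi^{(D+1)}(v)=(-1)^DD!\,t\,(v+1/W)^{-D-1}$, the function $\psi'$ is monotone on $I$ and $|\psi'|\asymp|t|h_1\cdots h_DJ^{-D-1}$. By the choice of $L$ and $M$,
$$J^{-3/4}\ll|\psi'|\ll J^{-1/2}.$$
By (2), the last term of (3) is $O(J^{-1/4})$. Hence $\sigma(b)^{2^D}\ll J^{-1/(4D)}$, as required. ∎

**Proposition 4.** *Fix an integer $B\ge10$. Let $X=J^B$ and $W\le J^2$. As $J\to\infty$, for all but $o(X)$ positive integers $m\le X$ there is an integer $j\in(J,3J]$ such that $\lfloor m/k(j)\rfloor$ is prime.*

*Proof.* Let $f$ be the indicator function of the union of the intervals $[\log r,\log(r+1))$ over primes $r\le X$. Thus $f(u-\log k)=1$ exactly when $\lfloor e^u/k\rfloor$ is a prime at most $X$. Put
$$
g(u)=\sum_{J<j\le3J}f(u-\log k(j))-\int_J^{3J}f(u-\log k(v))\,dv. \tag{4}
$$
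We show that $g$ is small in mean square, but large wherever the conclusion fails.

With $\hat f(t)=\int f(u)e^{itu}du$, we have $\hat g=\hat fE$. Trivially,
$$\int|f|^2\ll\log X,\qquad |\hat f(t)|\le\frac{2X}{|t|},\qquad |E(t)|\le4J.$$
Use Lemma 3 with $D=3B$ for $|t|\le X^3$, and the trivial bounds for $|t|>X^3$. Plancherel's identity gives
$$
\int|g|^2\ll J^{2-2\delta}\int|f|^2+J^2\int_{X^3}^\infty\frac{X^2}{t^2}\,dt\ll J^{2-2\delta}\log X. \tag{5}
$$

Now suppose that the conclusion fails for an integer $m\in(\sqrt X,X]$, and let $m\le e^u<m+1$. Since $\lfloor e^u/k\rfloor=\lfloor m/k\rfloor$ for every positive integer $k$, the sum in (4) is zero.

In the integral in (4), substitute $z=e^u/k(v)$, and put $R=e^u/k(3J)$. For large $J$ we have $2\le R\le X/2$ and $k(3J)/k(J)\ge5/2$. So the range of $z$ contains $[R,2R+1]$. Also $|dv/dz|=k(v)/(Wz)\ge J/z$. By (1),
$$
|g(u)|\ge J\sum_{\substack{R<r\le2R\\ r\text{ prime}}}\frac1{r+1}\gg\frac J{\log X}.
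$$
This holds on the interval $[\log m,\log(m+1))$, which has length $\gg1/X$. These intervals are disjoint for different $m$. By (5), the number of such $m$ is $O(XJ^{-2\delta}\log^3X)=o(X)$. ∎

## 4. Proof of Theorem 1

We first note that, for integers $N,w\ge2$,
$$
\#\{m\le N:\ m\text{ has no prime factor}>w\}\ll N\,\frac{\log w}{\log N}. \tag{6}
$$
Indeed, the product of these $m$ divides $N!$, in which a prime $q$ has exponent at most $N/(q-1)$. By (1), the logarithm of the product is $O(N\log w)$. Each $m>\sqrt N$ contributes at least $\frac12\log N$, and (6) follows.

Fix an integer $a\ge6$, let $J\to\infty$, and put
$$
K=J^4,\qquad H=K^a,\qquad X=H^a,\qquad W=\prod_{\substack{q\le\log J\\ q\text{ prime}}}q .
$$
By (1), $W\le J^2$. Below, $O$-constants are absolute, while $o$-terms may depend on $a$.

Call an integer $m\in(\sqrt X,X]$ *useful* if $\lfloor m/k\rfloor$ is prime for some positive integer $k\le K$ with $k\equiv1\pmod W$. By Proposition 4 with $B=4a^2$, all but $o(X)$ integers up to $X$ are useful.

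Divide $\{1,\dots,X\}$ into consecutive blocks of length $H$. Only $o(X/H)$ blocks contain no useful integer. After discarding $o(X)$ values of $n$, we may therefore consider only blocks $I$ whose preceding block contains a useful integer.

For each such $I$, fix a useful $m$ in the preceding block, a corresponding $k$, and the prime $r=\lfloor m/k\rfloor$. As $n$ runs through $I$, the integers
$$s=n-kr=(n-m)+(m-kr)$$
are distinct and lie in $[1,3H]$. Discard $n\in I$ in each of the following cases.

1. **$\gcd(k,s)>1$.** Every prime factor of $k$ exceeds $\log J$, so $k$ has at most $\log K/\log\log J$ prime factors. The number discarded is at most
$$\frac{3H}{\log J}\cdot\frac{\log K}{\log\log J}=\frac{12H}{\log\log J}=o(H).$$
2. **$s$ and $r-1$ share a prime factor greater than $K$.** Since $r-1<K^{a^2}$, it has fewer than $a^2$ prime factors greater than $K$. The number discarded is at most $3a^2H/K=o(H)$.
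3. **$s$ has no prime factor greater than $K$.** By (6), the number discarded is $O(H/a)$.

Finally, discard every $n\le X$ with no prime factor greater than $H^2$. By (6), there are $O(X/a)$ of these.

Each remaining $n=kr+s$ satisfies the hypotheses of Proposition 2 when $J$ is large. Indeed, $\gcd(k,s)=1$, and $s$ has a prime factor $\ell>K\ge k$ that does not divide $r-1$. The integer $n$ has a prime factor $p>H^2\ge3KH\ge ks$. Lastly,
$$
r>\frac{\sqrt X}{K}-1\ge\frac{H^3}{K}-1>9H^2\ge s^2 .
$$

Thus all but $O(X/a)+o(X)$ integers up to $X=J^{4a^2}$ are good. The ratio of consecutive values of $X$ tends to $1$, so the integers that are not good have upper density $O(1/a)$. Since $a$ is arbitrary, Theorem 1 follows. ∎

## Appendix. The equivalence with binomial divisibility

The following is [SW, Theorem 1.3]. Our proof avoids Kummer's theorem and the analysis of carries used there. Like the original, it uses Jordan's theorem [W, Theorem 13.9]: *a primitive group of degree $n$ containing a cycle of prime length at most $n-3$ contains $A_n$.*

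**Theorem 5.** *Let $p,r$ be primes, and suppose that $n>1$ is not a prime power. Every $\binom nj$ with $0<j<n$ is divisible by $p$ or $r$ if and only if every proper subgroup of $A_n$ has index divisible by $p$ or $r$.*

*Proof.* Here $n\ge6$. The stabiliser of a $j$-set has index $\binom nj$, which proves the "if" direction.

Conversely, assume the binomial condition, and let $G\le A_n$ have index prime to $pr$. Then $G$ is transitive. Taking $j=1$, we may assume $p\mid n$. A Sylow $p$-subgroup of $S_n$ is intransitive, so some $\binom nj$ with $0<j<n$ is prime to $p$. Hence $r\ne p$ and $r<n$.

Suppose that $G$ preserves a partition into blocks of size $d$, where $1<d<n$. The stabiliser of this partition in $S_n$ has index dividing $[A_n:G]$. It therefore contains a Sylow $p$-subgroup and a Sylow $r$-subgroup of $S_n$.

Let $Q$ be either of these subgroups, and let $q$ be its prime. We claim that *if $Q$ moves a block, then $d$ is a power of $q$.* By maximality, $Q$ is the direct product of the groups it induces on its orbits. If a block meets two orbits, each factor fixes some point of it, so $Q$ preserves it. A moved block therefore lies in a single orbit. That orbit is a union of blocks, so $d$ divides a power of $q$, as claimed.

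Since $p\ne r$, one of the two Sylow subgroups preserves every block. The other must be transitive on the blocks. Otherwise both would preserve a $j$-set with $0<j<n$, and $\binom nj$ would be prime to $pr$. But then $d$ and $n/d$ are powers of the same prime, a contradiction. So $G$ is primitive.

Now $G$ contains Sylow $p$- and $r$-subgroups of $A_n$. If either prime is odd and at most $n-3$, Jordan's theorem gives $G=A_n$. Since $p\le n/2\le n-3$, the only remaining case is $p=2$ and $r=n-1$. Then $G$ is $2$-transitive and contains a double transposition, and either $n=6$ or $n\ge12$.

If $n\ge12$, the averaging in Step 4 of Proposition 2 gives a $3$-cycle, because $3^2/(n-1)<1$. Jordan's theorem then applies. If $n=6$, then $|G|$ is divisible by $8$, $5$ and $6$. So $G$ has index at most $3$ in the simple group $A_6$, and $G=A_6$. ∎
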